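\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=violet,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{claim}{Claim}

\newcommand{\DED}{\textsc{DED}($k$)}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}

\title{A Simple Label Distribution for DAG Edge Deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
DAG Edge Deletion asks for a cheapest set of edges whose removal leaves a given directed acyclic graph without a path of $k$ edges. In 2025, Kalantarzadeh, Klein, and Reis obtained a $0.549(k+1)$-approximation by rounding a linear program with independent random vertex labels. Their label density is a polynomial of degree $22$, and the central inequality of their analysis is verified by numerical optimization in Mathematica.

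We give a short proof of their theorem that needs no computer. Each vertex rolls a die to decide whether its label is $0$, uniform in $[0,1)$, or uniform in $[\frac{12}{13},1)$. The analysis then reduces to two quadratics, and it gives the slightly better ratio $0.548(k+1)$.
\end{abstract}

\section{Introduction}

An instance of DAG Edge Deletion, or \DED, consists of a directed acyclic graph $G=(V,A)$, costs $c_e\ge 0$ on its edges, and an integer $k\ge 1$, which may grow with the size of the graph. We must remove edges of least total cost so that no directed path with $k$ edges survives. If the edges are precedence constraints between unit-time jobs, this is the problem of giving up as little as possible in order to finish in $k$ parallel steps.

Kenkre, Pandit, Purohit, and Saket \cite{KPPS15} introduced the problem, along with a linear programming relaxation and a $k$-approximation. Klein and Wexler \cite{KW16} lowered the ratio to $\frac23(k+1)$. Kalantarzadeh, Klein, and Reis \cite{KKR25} then reached $0.549(k+1)$, the best ratio we are aware of. In Section~\ref{sec:alg} we give a self-contained proof of their main theorem, with $0.548$ in place of $0.549$.

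\begin{theorem}\label{thm:main}
There is a randomized polynomial-time algorithm that turns any feasible solution $x$ of LP \eqref{eq:LP} into a solution to \DED{} of expected cost at most $0.548(k+1)\cdot c(x)$. Consequently, \DED{} has a randomized $0.548(k+1)$-approximation, and the integrality gap of LP \eqref{eq:LP} is at most $0.548(k+1)$.
\end{theorem}

We use the rounding rule of \cite{KKR25}, which gives each vertex a random label and deletes an edge when the labels do not increase enough along it. The rule is easy to justify, and the difficulty lies in choosing and analyzing the label distribution. It is shown in \cite{KKR25} that uniform labels give only the constant $2-\sqrt2>0.585$. To get below $0.549$, that paper uses the density
\[
\tfrac23+\tfrac{23}{3}(1-2z)^{22},\qquad z\in[0,1].
\]
The difference of two such labels has a piecewise polynomial CDF of degree $46$. The required bound on this CDF is checked by numerical maximization, which returns a constant just under $0.5482$.

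Our contribution is a distribution that can be analyzed by hand. The density above consists of a uniform part of mass $\frac23$ and a bump of mass $\frac16$ at each end of the interval. We keep these three masses, but \emph{collapse the left bump to a point and flatten the right one}. One cannot collapse both, since an edge with an arbitrarily small positive LP value would then be deleted with probability at least $\frac1{36}$. A single point mass causes no such trouble. After this change we need only four elementary probabilities, and the tightest case of the analysis is one application of the AM--GM inequality.

\subsection{Hardness Results and Related Work}

The vertex deletion analogue of \DED{} goes back to Paik, Reddy, and Sahni \cite{PRS94}. For constant $k$, Svensson \cite{Sve13} proved that it is hard to approximate within $k-\epsilon$ under the Unique Games Conjecture, and Kenkre et al.\ \cite{KPPS15} deduced hardness $\lfloor k/2\rfloor-\epsilon$ for \DED. As reported in \cite{KKR25}, Klein and Wexler also showed that the integrality gap of LP \eqref{eq:LP} is at least $\frac{k+1}{2}$.

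There is little room in the choice of the label distribution. For independent, identically distributed labels, \cite{KKR25} proves that an edge-by-edge analysis cannot give a constant below $0.539$, and indicates how to raise this to $0.542$. Choosing the distribution resembles the autocorrelation problems studied by Barnard and Steinerberger \cite{BS20}. For one of those problems, Chen and Gu \cite{CG26} also combine a point mass at the origin with a density. Our proof uses none of these results.

\subsection{Organization of the Paper}

Section~\ref{sec:framework} states the rounding rule and proves that it is feasible. Section~\ref{sec:dist} defines the label distribution and completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:conclusion} records what remains open.

\section{Simplified Approximation Algorithm}\label{sec:alg}

We start from the relaxation of \cite{KPPS15}:
\begin{equation}\label{eq:LP}
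\begin{aligned}
\min\quad & c(x):=\sum_{e\in A}c_ex_e\\
\text{s.t.}\quad & \sum_{e\in P}x_e\ge 1 &&\text{for every directed path $P$ with $k$ edges,}\\
& x_e\ge 0 &&\text{for every } e\in A.
\end{aligned}
\end{equation}
We may assume $k<|V|$, since otherwise nothing has to be deleted. Every walk in a DAG is a path, so $k$ rounds of the Bellman--Ford recurrence find a $k$-edge path of least $x$-weight. This is a separation oracle, and the ellipsoid method therefore solves \eqref{eq:LP} in polynomial time.

\subsection{Algorithmic Framework}\label{sec:framework}

Fix a feasible solution $x$ of \eqref{eq:LP} and put $y_e=(k+1)x_e$. Given labels $\ell:V\to[0,1)$, we
\begin{equation}\label{eq:rule}
\text{delete the edge } e=(u,v) \quad\text{if and only if}\quad \ell(u)-\ell(v)>1-y_e .
\end{equation}
Apart from the treatment of ties, this rule and the following lemma are those of \cite{KKR25}.

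\begin{lemma}\label{lem:feasible}
Whatever the labels $\ell:V\to[0,1)$ are, no path with $k$ edges survives rule \eqref{eq:rule}.
\end{lemma}

\begin{proof}
A surviving edge $e=(u,v)$ satisfies $\ell(v)-\ell(u)\ge y_e-1$. Summing this along a surviving path $P$ with vertices $v_0,\dots,v_k$ would give
\[
\ell(v_k)-\ell(v_0)\;\ge\;(k+1)\sum_{e\in P}x_e-k\;\ge\;1,
\]
which is impossible for two numbers in $[0,1)$.
\end{proof}

\subsection{A Three-Part Distribution}\label{sec:dist}

Let $\D$ be the distribution of a label chosen by rolling a fair die:
\begin{itemize}
\item with probability $\frac16$, the label has type \emph{zero} and equals $0$;
\item with probability $\frac46$, it has type \emph{uniform} and is uniform in $[0,1)$;
\item with probability $\frac16$, it has type \emph{high} and is uniform in $[\frac{12}{13},1)$.
\end{itemize}
The algorithm draws the labels of the vertices independently from $\D$ and applies rule \eqref{eq:rule}.\footnote{Real arithmetic is not needed, because the random bits of the labels can be drawn on demand. Given the types, $\ell(u)-\ell(v)$ is either identically $0$ or has density at most $13$. The test in \eqref{eq:rule} is therefore still undecided after $b$ bits with probability $O(2^{-b})$.}

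\begin{theorem}\label{thm:edge}
With independent labels from $\D$, each edge $e$ is deleted with probability at most $0.548\,y_e$.
\end{theorem}

We first compute the upper tail of the difference of two labels. Let $X,Y$ be independent samples from $\D$, and for $s\in[0,1]$ define
\[
T(s)=\Pr[X-Y>1-s],\qquad q(s)=8s^2+8s+\tfrac{11}{13}.
\]

\begin{claim}\label{claim:tail}
For $s\le\frac1{13}$ we have $36\,T(s)=17s+34s^2$. For $s\ge\frac1{13}$ we have $36\,T(s)\ge q(s)$, with equality if $s\le\frac{12}{13}$.
\end{claim}

\begin{proof}
Condition on the types of $X$ and $Y$. If $X$ has type zero, the event $X-Y>1-s$ cannot occur. If $Y$ has type high, then $X-Y<\frac1{13}$, so the event cannot occur for $s\le\frac{12}{13}$. For larger $s$ we claim only a lower bound, and may discard this case. Four pairs of types remain.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llccc}
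\hline
 & & & \multicolumn{2}{c}{$\Pr[X-Y>1-s\mid\text{types}]$}\\
type of $X$ & type of $Y$ & $36\cdot\Pr[\text{types}]$ & \quad$s\le\frac1{13}$\quad & \quad$s\ge\frac1{13}$\quad\\
\hline
uniform & zero    & $4$  & $s$       & $s$\\
uniform & uniform & $16$ & $s^2/2$   & $s^2/2$\\
high    & zero    & $1$  & $13s$     & $1$\\
high    & uniform & $4$  & $13s^2/2$ & $s-\frac1{26}$\\
\hline
\end{tabular}
\end{center}
The first and third rows are $\Pr[X>1-s]$, and the second is the area of a right triangle with both legs of length $s$. In the last row, $W=1-X$ is uniform in $(0,\frac1{13}]$, and the probability is
\[
\Pr[Y<s-W]=13\int_0^{1/13}\max(s-w,0)\,dw .
\]
Adding the rows with their weights gives $17s+34s^2$ for $s\le\frac1{13}$ and $q(s)$ for $s\ge\frac1{13}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
Let $e=(u,v)$, write $y=y_e$, and let $p$ be the probability that $e$ is deleted.

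\medskip\noindent\emph{Small values: $0\le y\le\frac{12}{13}$.}
Here $p=T(y)$. If $y\le\frac1{13}$, then Claim~\ref{claim:tail} gives $36p=(17+34y)\,y\le\frac{255}{13}\,y$. If $y\ge\frac1{13}$, it gives
\[
36p=q(y)=\tfrac{255}{13}\,y-\bigl(y-\tfrac1{13}\bigr)(11-8y)\le\tfrac{255}{13}\,y .
\]
Either way, $p\le\frac{255}{468}\,y\le 0.545\,y$.

\medskip\noindent\emph{Large values: $1\le y\le\frac{25}{13}$.}
The edge survives whenever $\ell(v)-\ell(u)>y-1$, which happens with probability $T(2-y)$. Since $2-y\in[\frac1{13},1]$, Claim~\ref{claim:tail} and the AM--GM inequality give
\[
36p\;\le\;36-q(2-y)\;=\;40y-\Bigl(8y^2+\tfrac{167}{13}\Bigr)\;\le\;\Bigl(40-2\sqrt{\tfrac{1336}{13}}\Bigr)\,y .
\]
As $10.136^2<102.74<\frac{1336}{13}$, the right side is at most $19.728\,y=36\cdot 0.548\,y$.

\medskip\noindent\emph{The remaining values.}
If $\frac{12}{13}\le y\le1$, then deletion requires $\ell(u)>\ell(v)$, so $p\le\frac12\le\frac{13}{24}\,y$ by symmetry. If $y\ge\frac{25}{13}$, then $p\le1\le\frac{13}{25}\,y$. Both $\frac{13}{24}$ and $\frac{13}{25}$ are less than $0.548$.
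\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The set $S$ of deleted edges is a solution to \DED{} by Lemma~\ref{lem:feasible}. By Theorem~\ref{thm:edge},
\[
\E\Bigl[\sum_{e\in S}c_e\Bigr]\le 0.548\sum_{e\in A}c_ey_e=0.548(k+1)\cdot c(x).
\]
Now let $x$ be optimal for \eqref{eq:LP}. Then $c(x)$ is at most the optimum of \DED, which gives the approximation ratio. Some outcome $S$ costs no more than the expectation, which gives the bound on the integrality gap.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Problem~1 of \cite{KKR25} asks for the infimum of the constants $\alpha$ for which some independent, identically distributed $X,Y\in[0,1]$ satisfy $\Pr[X-Y\le t]\le\alpha(1+t)$ for all $t\in[-1,1]$. The proof of Theorem~\ref{thm:edge} shows that $\D$ satisfies $\Pr[X-Y<y-1]\le0.548\,y$ for every $y\ge0$. Letting $y$ decrease to $1+t$ shows that the infimum is at most $0.548$. We do not determine its exact value, nor do we settle the main question of \cite{KKR25}, which is whether some rounding achieves the ratio $\frac{k+1}{2}$ on every DAG.

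\begin{thebibliography}{9}

\bibitem{BS20}
R.~C. Barnard and S.~Steinerberger.
Three convolution inequalities on the real line with connections to additive combinatorics.
\emph{Journal of Number Theory}, 207:42--55, 2020. arXiv:1903.08731.

\bibitem{CG26}
S.~Chen and E.~Gu.
An improved lower bound for the minimum-autocorrelation constant.
arXiv:2610.18888, 2026.

\bibitem{KKR25}
S.~Kalantarzadeh, N.~Klein, and V.~Reis.
A randomized rounding approach for DAG edge deletion.
In \emph{APPROX/RANDOM 2025}, LIPIcs vol.~353, article 18, 2025. arXiv:2507.07943.

\bibitem{KPPS15}
S.~Kenkre, V.~Pandit, M.~Purohit, and R.~Saket.
On the approximability of digraph ordering.
In \emph{Algorithms -- ESA 2015}, Springer, 2015. arXiv:1507.00662.

\bibitem{KW16}
N.~Klein and T.~Wexler.
On the approximability of DAG edge deletion.
Oberlin College, 2016.

\bibitem{PRS94}
D.~Paik, S.~Reddy, and S.~Sahni.
Deleting vertices to bound path length.
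\emph{IEEE Transactions on Computers}, 43(9):1091--1096, 1994.

\bibitem{Sve13}
O.~Svensson.
Hardness of vertex deletion and project scheduling.
\emph{Theory of Computing}, 9(24):759--781, 2013.

\end{thebibliography}

\end{document}
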